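# A short proof of Ferapontov's construction of surfaces with flat normal bundle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ferapontov showed that surfaces with flat normal bundle in a sphere are given locally by an explicit formula in solutions of one linear system. We prove the construction, the formula for the fundamental forms and the converse together, by differentiating one elementary matrix identity. The same identity gives a short proof of the extension to all dimensions due to Dajczer, Florit and Tojeiro.

## 1. The theorem

All maps are smooth. Subscripts $x,y,i,j$ denote partial derivatives, and $I$ is the $m\times m$ identity matrix. Coordinates on a surface are *curvature-line coordinates* if the metric and all second fundamental forms are diagonal in them.

On a simply connected plane domain, let $\varphi(x,y)$ be a function with $\sin\varphi\cos\varphi\ne0$, and consider the linear system

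$$\kappa_x=\tan\varphi\; s_x,\qquad \kappa_y=-\cot\varphi\; s_y. \tag{1}$$

Take $m$ solutions $(\kappa^\alpha,s^\alpha)^t$ as the columns of a $2\times m$ matrix $U$. Let $V$ be an $m\times m$ matrix function with

$$V+V^t=U^tU+I,\qquad dV=U^t\,dU, \tag{2}$$

and put

$$W=\begin{pmatrix}UV^{-1}\\ V^{-1}-I\end{pmatrix}. \tag{3}$$

Denote the columns of $W$ by $w^1,\dots,w^m$.

**Theorem 1** (Ferapontov [F, Theorem 1]).

**(A)** *For any $m\ge1$ solutions of (1), equations (2) have a solution $V$, and every such $V$ is invertible. Each column $w$ of $W$, wherever it is an immersion, is a surface with flat normal bundle in $S^{m+1}\subset\mathbb R^{m+2}$, with curvature-line coordinates $x,y$. The other columns form a parallel orthonormal normal frame. The metric and the second fundamental forms are the entries $\langle dw,dw^\alpha\rangle$ of $dW^t\,dW$, and are given by*

$$W_i^tW_j=(V^{-1})^t\,U_i^tU_j\,V^{-1}\qquad\text{for all } i,j. \tag{4}$$

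**(B)** *Conversely, every surface with flat normal bundle in $S^{m+1}$, given in curvature-line coordinates, arises in this way near each of its points, in suitable orthonormal coordinates of $\mathbb R^{m+2}$.*

The immersion proviso in (A) is implicit in [F]. In (B), the curvature-line coordinates and the freedom to choose the ambient axes are exactly the conventions of the proof in [F]. Section 4 shows that the immersion and curvature-line hypotheses are necessary.

## 2. Earlier proofs, and what is new

The shortest earlier proof I know is the original one [F, §2]. It rests on the fact that $W_x$ and $W_y$ have rank at most one, and it has six steps. For (A):

1. A computation gives $W^tW=I$.
2. Formula (3) is differentiated and factored to obtain the rank condition.
3. Formula (4), in symmetrized form, needs a further computation, which is omitted.

For (B), after (3) is solved for $U$ and $V$:

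4. Formula (3) is differentiated again, to factor the derivatives of $U$ and $V$.
5. The evenness of the rank of a skew-symmetric matrix gives $dV=U^tdU$.
6. Two compatibility conditions are used to recover (1).

Dajczer, Florit and Tojeiro [DFT] develop a vectorial Ribaucour transformation for submanifolds. From it they obtain all Euclidean submanifolds with flat normal bundle, then the spherical ones, and then Theorem 1. A related construction, by iterated Ribaucour transformations, is given by Burstall, Hertrich-Jeromin and Lara Miro [BHL].

**What is new is the proof.** Steps 1–5 are replaced by the single identity (6) below, which works in both directions at once. The rank condition is replaced by the orthogonality condition $W_x^tW_y=0$. Formula (4) turns this into $U_x^tU_y=0$, from which (1) can be read off, so step 6 disappears too. The proof uses no formula for $dW$ or $d(V^{-1})$, no rank argument and no transformation theory. It also includes the calculation omitted in step 3.

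The following ingredients are not new. The normalization of $W$ at a point and the inversion of (3) are taken from [F]. Under the first equation of (2), formula (3) is the Cayley transform of the Stiefel manifold, up to notation (see [MPT, §1]). For $m=1$ it is inverse stereographic projection, and (6) becomes the classical chordal distance formula. Two-point identities of this kind are also familiar for the Cayley transform in operator theory. To my knowledge they have not been applied to this theorem.

## 3. Proof of Theorem 1

### The identity

**Lemma.** *Let $U$ and $V$ be arbitrary $n\times m$ and $m\times m$ matrix functions on a coordinate domain, with $V$ invertible, and define $W$ by (3). Then (2) is equivalent to*

$$W^tW=I,\qquad W^t\,dW=0, \tag{5}$$

*and these conditions imply (4).*

*Proof.* Since $WV=\begin{pmatrix}U\\ I-V\end{pmatrix}$, for any two points $p,q$ we have

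$$V(p)^t\,\big[\,W(p)^tW(q)-I\,\big]\,V(q)\;=\;U(p)^tU(q)+I-V(p)^t-V(q). \tag{6}$$

Condition (5) says that the bracket and its first derivatives in $q$ vanish at $q=p$. Condition (2) says the same of the right-hand side. Since $V$ is invertible, the two conditions are equivalent.

Assume they hold, and apply $\partial^2/\partial p^i\partial q^j$ to (6) at $q=p$. There the bracket and its first derivatives $W_i^tW$ and $W^tW_j$ vanish. What remains is $V^tW_i^tW_jV=U_i^tU_j$, which is (4). ∎

### The geometric conditions

Let $W$ be any $(m+2)\times m$ matrix function of $x,y$, one of whose columns, $w$, is an immersion. Read entry by entry, (5) says exactly that $w$ lies in $S^{m+1}$ and that the other columns form a parallel orthonormal normal frame. Such a frame exists locally if and only if the normal bundle is flat.

Given (5), $x,y$ are curvature-line coordinates if and only if

$$W_x^tW_y=0. \tag{7}$$

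Indeed, the mixed coefficients $\langle w_x,w^\alpha_y\rangle$ of the fundamental forms are entries of $W_x^tW_y$. Conversely, in curvature-line coordinates each $w^\alpha_x$ is a multiple of $w_x$ and each $w^\beta_y$ is a multiple of $w_y$ (Rodrigues' formula), while $w_x\perp w_y$.

### Proof of (A)

System (1) says that the columns of $U_x$ are multiples of $(\sin\varphi,\cos\varphi)^t$ and that the columns of $U_y$ are orthogonal to this vector. Hence $U_x^tU_y=0$, and

$$d(U^tdU)=(U_x^tU_y-U_y^tU_x)\,dx\wedge dy=0 .$$

Let $V$ be the primitive of $U^tdU$ that equals $\frac12(U^tU+I)$ at one point. Then $V+V^t-U^tU$ is constant, so (2) holds. Every solution of (2) is invertible, because $2c^tVc=|Uc|^2+|c|^2$ for all $c\in\mathbb R^m$.

The Lemma now gives (5) and (4), and (4) gives (7). This proves (A). ∎

### Proof of (B)

Near a point $p_0$, let the columns of $W$ be the position vector $w$ followed by a parallel orthonormal normal frame. Then (5) and (7) hold.

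Choose an orthonormal basis of $\mathbb R^{m+2}$ whose last $m$ vectors are the columns of $W(p_0)$. The first two vectors span the tangent plane at $p_0$. Choose them so that both have positive inner product with $w_x(p_0)$. In this basis, write

$$W=\begin{pmatrix}P\\ Q\end{pmatrix},\qquad V=(I+Q)^{-1},\qquad U=PV. \tag{8}$$

Since $Q(p_0)=I$, these matrices are defined near $p_0$, and they satisfy (3). The Lemma gives (2) and (4). By (4) and (7), $U_x^tU_y=0$.

At $p_0$ we have $P=0$ and $V=\frac12I$, so $dU=\frac12dP$ there. Thus the first column $u$ of $U$ satisfies, at $p_0$ and therefore nearby,

$$u_y\neq0,\qquad u_x=r\,(\sin\varphi,\cos\varphi)^t,$$

for smooth functions $r>0$ and $\varphi\in(0,\pi/2)$.

Because $U_x^tU_y=0$, the columns of $U_y$ are orthogonal to $u_x$. The columns of $U_x$ all lie on the line orthogonal to $u_y$, so they are multiples of $u_x$. This is system (1). ∎

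## 4. Complements

The proof of Theorem 1 is complete and uses nothing from this section.

### The hypotheses

**Immersion.** Let $\mathbf s=(s^1,\dots,s^m)$, and define the row vectors $\xi=\mathbf s_xV^{-1}/\cos\varphi$ and $\eta=\mathbf s_yV^{-1}/\sin\varphi$. Then (4) reads

$$\langle dw^\alpha,dw^\beta\rangle=\xi^\alpha\xi^\beta\,dx^2+\eta^\alpha\eta^\beta\,dy^2 .$$

So $w^\alpha$ is an immersion exactly where $\xi^\alpha\eta^\alpha\ne0$. The proviso in (A) cannot be dropped, since constant solutions of (1) give a constant $W$.

**Curvature-line coordinates.** By (A), a surface can arise from (1) only where it has curvature-line coordinates. So (B) covers every point at which its conclusion can hold.

Such points form an open dense set on any surface with flat normal bundle. The shape operators commute, by the Ricci equation, so near a non-umbilic point they have two smooth orthogonal common eigenline fields. In the interior of the umbilic set, any two orthogonal line fields will do. Two transverse line fields on a surface are always tangent to local coordinate curves.

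At the remaining points the coordinates may fail to exist. An example is an umbilic of a triaxial ellipsoid, mapped stereographically into $S^3$. Even there, (8) and the Lemma give the representation (2)–(4), because they use only (5).

### All dimensions

The Lemma also yields the main application of [DFT], which requires no curvature-line coordinates. We state it with the signs of the general transformation formula in [DFT, §3].

**Theorem 2** (Dajczer–Florit–Tojeiro [DFT, Theorem 1]). *Let $h^1,\dots,h^m$ be functions of $z$ on a simply connected domain in $\mathbb R^n$, with commuting Hessians. Put $h=(h^1,\dots,h^m)^t$ and $U=(\nabla h^1,\dots,\nabla h^m)$. Then (2) is solvable, and for any solution $V$ the map*

$$f=\begin{pmatrix}z-UV^{-1}h\\ -V^{-1}h\end{pmatrix} \tag{9}$$

*has flat normal bundle wherever it is an immersion. Conversely, every immersion $f\colon M^n\to\mathbb R^{n+m}$ with flat normal bundle has this form near each point, up to a rigid motion and a change of coordinates.*

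*Proof.* First let $U,V$ be any solution of (2), define $W$ by (3), and let $z$ and $h$ be any maps into $\mathbb R^n$ and $\mathbb R^m$. Writing $f=\begin{pmatrix}a\\ b\end{pmatrix}$, formula (9) is equivalent to

$$z=a-Ub,\qquad h=-Vb. \tag{10}$$

Substituting $a=z+Ub$ and using (2), we obtain

$$\begin{aligned}V^tW^t\,df&=U^tda+(I-V^t)\,db\\ &=U^tdz+(dV)\,b+V\,db\;=\;U^tdz-dh.\end{aligned} \tag{11}$$

Also, if $z$ is the coordinate and $U=(\nabla h^1,\dots,\nabla h^m)$, then the $(\alpha,\beta)$ entry of $U_i^tU_j$ is the $(i,j)$ entry of $\operatorname{Hess}h^\alpha\operatorname{Hess}h^\beta$. So $U^tdU$ is closed if and only if the Hessians commute.

For the direct statement, $V$ therefore exists and is invertible, as in the proof of (A). The Lemma gives (5), and (11) gives $W^tdf=0$. Hence the columns of $W$ form a parallel orthonormal normal frame of $f$.

For the converse, let $W$ be such a frame near $p_0$. Apply a rigid motion so that $f(p_0)=0$ and $W(p_0)=\begin{pmatrix}0\\ I\end{pmatrix}$. Define $U,V$ by (8), so that (2) holds by the Lemma, and define $z,h$ by (10).

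At $p_0$ we have $U=0$, $b=0$ and $db=0$. Thus $dz=da$ is invertible there, and $z$ is a local coordinate system. Since $W^tdf=0$, equation (11) gives $dh=U^tdz$, that is, $U=(\nabla h^1,\dots,\nabla h^m)$. Finally, $U^tdU=dV$ is closed, so the Hessians commute. ∎
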